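\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\cH}{\mathcal H}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\sloppy

\begin{center}
{\Large\bf Ghost sum rules, circle patterns and the mesh\\[4pt]
of random Delaunay triangulations}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
David and Eynard proved that the uniform measure on planar triangulations with angle variables is a point process with density $\det D$, where $D$ is both a K\"ahler metric and a discrete Faddeev--Popov operator. We pass from the determinant to all the principal minors of $D$, and use them to study the process when the number $N$ of points is large. We show that:
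(1) the integral of a principal minor over its own points does not depend on the positions of the other points, and is given by an explicit Bessel series;
(2) the $k$-point correlators of the ghost propagator $D^{-1}$ scale exactly as $N^{-k/2}$, which is the KPZ value for pure gravity;
(3) the points become dense in the sphere, at a polynomial rate;
(4) with high probability, the ideal hyperbolic polyhedron that they span has inradius between $(\frac18-o(1))\log N$ and $(\frac14+o(1))\log N$.

\tableofcontents

\section{Introduction}

Two-dimensional quantum gravity can be formulated with random planar maps, or with the Liouville theory that Polyakov obtained by fixing the conformal gauge \cite{Pol}. In the second formulation the scaling exponents are given by the KPZ relations \cite{KPZ,Dav,DK}. To compare the two, one embeds the maps in the sphere. One then asks whether the mesh of the embedding tends to zero, and whether the KPZ exponents appear.

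David and Eynard \cite{DE} embedded triangulations with angle variables as Delaunay triangulations. Their main theorem states that the uniform measure becomes the volume form $\det D$ of a K\"ahler metric $D$ on configurations of points, and that $D$ discretizes Polyakov's ghost operator. They left open the limit of many points. Charbonnier, David and Eynard \cite{CDE} then identified the K\"ahler form with the Weil--Petersson form of the boundary of the hyperbolic convex hull of the points. This corrected the link with Chern classes proposed in \cite{DE}, and it gives the total mass of the measure (see also \cite{Budd}). Budd and Curien \cite{BC} proved that Weil--Petersson punctured spheres converge, as metric spaces, to the Brownian sphere. These results concern total volumes and intrinsic distances, and do not say where the points lie. The operator $D$ itself has been studied near the deterministic isoradial configurations by David and Scott \cite{DS}.

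Much more is known for ensembles that can be encoded by walks in the plane. Convergence to Liouville quantum gravity has been proved for several embeddings \cite{GMS,HS}, and vanishing of the mesh for circle packings of mated-CRT maps \cite{GJN}. Recent preprints treat tree-weighted maps \cite{HY}, FK maps \cite{OAI} and circle packings of uniform simple triangulations \cite{HWWM}. None of them covers the David--Eynard process. To our knowledge no scaling exponent of its embedding has been established, and it was not known that its circles shrink.

In this article we obtain such results from the K\"ahler structure. We first extend the volume form theorem of \cite{DE} to an exact sum rule for every principal minor of $D$, valid for all $N$. It computes the correlators of the ghost propagator $D^{-1}$, and their exponent is the KPZ one. We then prove a deterministic inequality, which says that empty discs make the propagator large. Together, the two results give polynomial bounds on the mesh. We do not prove convergence to Liouville theory.

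Several ingredients are borrowed. That the energy of a holomorphic map on a K\"ahler manifold is a cohomological quantity is classical, and is used for eigenvalue bounds in \cite{BLY}. Continuous potentials for the Weil--Petersson form go back to Wolpert \cite{Wol}. The intersection numbers that we need follow from Kaufmann, Manin and Zagier \cite{KMZ}. Moving points by a Cauchy transform is standard in Teichm\"uller theory \cite{Ahl}, and Lemma~\ref{lem:interp} is a relative of the circumradius estimate for finite elements \cite{KT}.

\section{Presentation of the results}

\subsection{Delaunay triangulations and the operator $D$}

Let $N\ge1$. We fix $(z_1,z_2,z_3)=(0,1,\infty)$ and take distinct points $z_4,\dots,z_{N+3}$ in $\C\setminus\{0,1\}$. These configurations form the moduli space $\M_{0,N+3}$. Let $Z$ be the set of the $N+2$ finite points. Let $T$ be a Delaunay triangulation of $Z$, that is, a triangulation of its convex hull with vertex set $Z$ whose open circumdiscs contain no point of $Z$. A triangle $f$ has area $A_f$ and circumradius $R_f$. If $Z$ is collinear, $T$ has no triangle.

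For a function $\xi$ on $Z$ with values $\xi_v$, and a triple $f=\{a,b,c\}$, the second divided difference is
\[
\xi[f]=\frac{\xi_a}{(z_a-z_b)(z_a-z_c)}+\frac{\xi_b}{(z_b-z_a)(z_b-z_c)}+\frac{\xi_c}{(z_c-z_a)(z_c-z_b)} .
\]

\begin{definition}[K\"ahler operator]
We set
\begin{equation}\label{eq:D}
D(\xi)=\sum_{f\in T}A_f\,|\xi[f]|^2 .
\end{equation}
The $N\times N$ Hermitian matrix $D$ is defined by $D(\xi)=\sum_{v,w\ge4}\xi_vD_{v\bar w}\bar\xi_w$ for $\xi_1=\xi_2=0$. The ghost propagator is $G=D^{-1}$.
\end{definition}

This is the operator of \cite[Prop.~2.2]{DE}, because the discrete derivative defined there satisfies $|\overline\nabla\xi(f)|=R_f|\xi[f]|$. The sum \eqref{eq:D} does not change when an affine function $pz+p'$ is added to $\xi$. If $Z$ is not collinear, it vanishes only on affine functions, since adjacent triangles share two vertices. Hence $G$ exists almost everywhere.

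By \cite[Th.~2.6]{DE}, the uniform measure on triangulations with angle variables is proportional to
\begin{equation}\label{eq:measure}
\det D\ \prod_{v=4}^{N+3}d^2z_v .
\end{equation}
We write $\Prob$ and $\E$ for the corresponding probability and expectation.

\subsection{Sum rules for the minors of $D$}

Let $J_0,J_1$ be the Bessel functions, and $j_0=2.4048\ldots$ the first zero of $J_0$. Define the series $y(t)=t+\frac12t^2+\frac5{12}t^3+\cdots$ by
\begin{equation}\label{eq:y}
t=\sqrt y\,J_1(2\sqrt y).
\end{equation}
For $0\le k\le N$ put
\[
V_{N,k}=\Big(\frac{\pi^2}{2}\Big)^{N-k}(N-k)!\ [t^{N-k}]\,y'(t)^{k+1},
\qquad c_{N,k}=\frac{V_{N,k}}{V_{N,0}} .
\]
For example $V_{1,0}=\pi^2/2$, $V_{2,0}=5\pi^4/8$ and $V_{2,1}=\pi^2$. Our main result is the following.

\begin{theorem}[Sum rules]\label{th:main}
Let $0\le k\le N$. For every choice of distinct points $z_4,\dots,z_{k+3}$ in $\C\setminus\{0,1\}$,
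\begin{equation}\label{eq:minor}
\int\det\big(D_{v\bar w}\big)_{v,w>k+3}\ \prod_{v>k+3}d^2z_v\ =\ V_{N,k}.
\end{equation}
Consequently, for every measurable $F\ge0$ on $\C^k$,
\begin{equation}\label{eq:ghost}
\E\Big[F(z_4,\dots,z_{k+3})\,\det\big(G_{vw}\big)_{4\le v,w\le k+3}\Big]\ =\ c_{N,k}\int_{\C^k}F .
\end{equation}
For fixed $k$ and $N\to\infty$,
\begin{equation}\label{eq:asym}
c_{N,k}\ \sim\ \frac{\sqrt\pi}{\Gamma\big(\frac{k+1}2\big)}\left(\frac{j_0}{\sqrt2\,\pi^2}\right)^{k}N^{-k/2}.
\end{equation}
\end{theorem}

The proof is in Sec.~\ref{sec:main}. The case $k=0$ is the total mass of \eqref{eq:measure}, which is the Weil--Petersson volume known from \cite{CDE,Zog}. The cases $k\ge1$ carry information on the embedding. The determinant in \eqref{eq:ghost} is the correlator of $k$ ghost pairs $c\bar c$. The theorem says that, weighted by this correlator, the law of $k$ points is exactly a multiple of Lebesgue measure.

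\subsection{The propagator and empty discs}

Let $\rho(u)$ be the Euclidean distance from $u\in\C$ to $Z$. For $v\ge4$ put
\begin{equation}\label{eq:q}
q_v(u)=\frac1{u-z_v}-\frac{z_v}{u-1}+\frac{z_v-1}{u}=\frac{z_v(z_v-1)}{u(u-1)(u-z_v)} .
\end{equation}

\begin{theorem}\label{th:prop}
For every non-collinear configuration and every $\lambda\in\C^N$,
\begin{equation}\label{eq:prop}
\lambda^\dagger G\lambda\ \ge\ \frac1{(11\pi)^2}\int_\C\Big|\sum_{v\ge4}\lambda_vq_v(u)\Big|^2\rho(u)^2\,d^2u .
\end{equation}
\end{theorem}

The proof is in Sec.~\ref{sec:prop}. The constant depends neither on $N$ nor on the shapes of the triangles.

\subsection{The mesh at large $N$}

We identify $\C\cup\{\infty\}$ with the unit sphere, with area element $dS$. The chordal distance is $2|u-u'|/(\av u\av{u'})$, where $\av u=\sqrt{1+|u|^2}$.

\begin{definition}[Mesh]
Let $\delta(u)$ be the chordal distance from $u$ to the set of the $N+3$ points. We set
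\[
r=\max_u\delta(u),\qquad \cH=\int\delta^2\,dS .
\]
We denote by $r_*$ and $\cH_*$ the infima of $r$ and $\cH$ over all M\"obius images of the configuration.
\end{definition}

Thus $r$ is the chordal radius of the largest empty cap, and it bounds all the circles of the pattern. On the concentric cap of radius $r/2$, whose area is $\pi r^2/4$, we have $\delta\ge r/2$. Hence
\begin{equation}\label{eq:rH}
r^4\le\frac{16}\pi\,\cH,\qquad r_*^4\le\frac{16}\pi\,\cH_* .
\end{equation}

We also need to measure how degenerate the first four points are. Let $\ell$ and $\Lambda$ be the shortest and the longest side of the triangle $(0,1,z_4)$, and put $\tau=\log(\Lambda/\ell)$.

\begin{theorem}[Bounds in expectation]\label{th:mean}
There is an absolute constant $C$ such that, for all $N\ge2$ and $L\ge0$,
\[
\E\big[\cH\,\mathbf 1_{\tau\le L}\big]\le C(1+L)\,N^{-1/2},
\qquad
\E[\cH_*]\le C\,N^{-1/2}\log N .
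\]
\end{theorem}

Let $P$ be the convex hull of the $N+3$ points in the hyperbolic space $\mathbb H_3$. Its inradius $\mathcal R$ is the radius of the largest ball that it contains.

\begin{theorem}[Vanishing of the mesh]\label{th:mesh}
For every $\eps>0$ there is $C$ such that, for all large $N$, the following hold with probability at least $1-\eps$:
\begin{gather}
r\le C\,N^{-3/32},\qquad \tau\le C\,N^{1/8},\label{eq:mesh1}\\
C^{-1}N^{-1/4}\le r_*\le C\,N^{-1/8}(\log N)^{1/4},\label{eq:mesh2}\\
\tfrac18\log N-\tfrac14\log\log N-C\ \le\ \mathcal R\ \le\ \tfrac14\log N+C.\label{eq:mesh3}
\end{gather}
\end{theorem}

The proofs are in Sec.~\ref{sec:mean} and Sec.~\ref{sec:mesh}. In particular the points become dense in the normalization $(0,1,\infty)$. In every normalization, however, the largest hole is much bigger than for independent uniform points, where its size is $N^{-1/2+o(1)}$.

\section{Link with topological and Liouville gravity}

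\subsection{The class of the K\"ahler form}

Let $\omega=\frac{\mathrm i}2\sum D_{v\bar w}\,dz_v\wedge d\bar z_w$. Let $\Mb_{0,N+3}$ be the Deligne--Mumford compactification, and $\kappa_1$ the class of Arbarello and Cornalba \cite{AC}. The sum rules come from the following statement.

\begin{theorem}\label{th:class}
The form $\omega$ extends to a closed positive current on $\Mb_{0,N+3}$ with continuous local potentials. Its cohomology class is $\frac{\pi^2}2\kappa_1$.
\end{theorem}

The class is the one suggested by \cite{CDE,Wol}. But the comparison with the Weil--Petersson form in \cite{CDE} goes through the convex hull, and is not holomorphic. To fix the positions of some points we need potentials in the complex structure of the $z_v$ themselves. We give a direct proof in Sec.~\ref{sec:class}.

\subsection{Comparison with the KPZ relation}

This subsection is an interpretation, and is not used in the proofs. The integrals in \eqref{eq:prop} and in $\cH$ behave like sums of fourth powers of the sizes of the cells. Such a sum is the integral of a field of weight $(-1,-1)$. In Liouville theory with coupling $\gamma$ and $Q=\frac2\gamma+\frac\gamma2$, this field is $\e^{\alpha\phi}$ with
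\[
\frac\alpha2\Big(Q-\frac\alpha2\Big)=-1,\qquad \alpha=Q-\sqrt{Q^2+4}.
\]
It was used by Watabiki \cite{Wat} to study diffusion on random surfaces. At area $N$, each insertion contributes a factor $N^{\alpha/\gamma}$. Now $\alpha/\gamma=-1/2$ holds if and only if $\gamma^2=8/3$. So the exponent in \eqref{eq:asym} singles out pure gravity.

The same reasoning suggests that the power $N^{-1/2}$ in Th.~\ref{th:mean} is optimal. It also suggests $r=N^{-2/(2+\gamma)^2+o(1)}$, and this exponent $0.15\ldots$ lies between the two exponents in \eqref{eq:mesh2}.

\section{Proofs of the results}

Below, $C$ and $c$ are positive absolute constants, which may change from line to line.

\subsection{Results taken from the literature}

\begin{description}
\item[(A)] (Skoda--El Mir, \cite[Ch.~III, \S2]{Dem}.) Let a closed positive current be defined outside an analytic subset, with locally finite mass near that subset. Then its extension by zero is closed and positive.

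\item[(B)] (Bedford--Taylor, \cite{BT}, \cite[Ch.~III, \S3]{Dem}.) Let $\Theta$ be a closed positive $(1,1)$-current with continuous local potentials, and $X$ a complex submanifold of dimension $m$. Restricting the potentials defines a measure $(\Theta|_X)^m$. It is weakly continuous under locally uniform convergence of the potentials, and it gives no mass to nowhere dense analytic subsets. If $X$ is compact, its total mass is $[\Theta]^m\cdot[X]$. Where $\Theta$ is a continuous form, mollifying the potentials shows that this measure is the pointwise exterior power.

\item[(C)] (\cite{Knu,Keel}.) The space $\Mb_{0,n}$ is a projective manifold, embedded in a product of copies of $\mathbb P^1$ by the cross-ratios. The maps that forget points are flat with reduced fibres, and are submersions above the open moduli space. The group $H_2(\Mb_{0,n},\mathbb R)$ is spanned by the following curves. Partition the labels into four nonempty parts, attach each part as a fixed tail (or a single point) to a sphere with four special points, and let the cross-ratio of these four points vary. The class of the curve depends only on the partition.

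\item[(D)] (\cite{AC,KMZ}.) On a boundary stratum, $\kappa_1$ restricts to the sum of the classes $\kappa_1$ of the factors. The numbers $K_m=\int_{\Mb_{0,m+3}}\kappa_1^m$ satisfy $\sum_{m\ge0}K_mt^m/m!^2=y'(t)$, with $y$ as in \eqref{eq:y}. In particular $K_1=1$, so $\kappa_1$ has degree $1$ on each curve in (C).

\item[(E)] The boundary $S=\partial P$ is a complete hyperbolic sphere with $N+3$ cusps. Under $\Prob$ its law is the normalized Weil--Petersson measure \cite{Riv,CDE}. Remove from $S$ the open cusp neighbourhoods bounded by horocycles of length $1$, which are disjoint. Call the result $S^\circ$ and its diameter $\Delta$. By \cite[Th.~2]{BC}, $N^{-1/4}S^\circ$ converges in law, for the Gromov--Hausdorff topology, to a compact space. In particular $N^{-1/4}\Delta$ is tight.
\end{description}

Fact (E) is used only for Th.~\ref{th:mesh}.

\subsection{Proof of theorem \ref{th:class}}\label{sec:class}

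\subsubsection{The form of one triangle}

For a triple $f=\{a,b,c\}$ of finite points put $x_f=(z_c-z_a)/(z_b-z_a)$. This is a cross-ratio of $z_a,z_b,z_c,z_3$, so it extends to a holomorphic map $\Mb_{0,N+3}\to\mathbb P^1$. A direct computation gives
\[
dx_f(\xi)=x_f(x_f-1)(z_b-z_a)\,\xi[f],\qquad A_f=\tfrac12|z_b-z_a|^2\,|\mathrm{Im}\,x_f| .
\]
Hence the $(1,1)$-form associated with $A_f|\xi[f]|^2$ is
\begin{equation}\label{eq:sigma}
\omega_f=x_f^*\sigma,\qquad \sigma=\frac{|\mathrm{Im}\,x|}{2\,|x|^2|x-1|^2}\,d^2x,
\qquad\text{and}\qquad \omega=\sum_{f\in T}\omega_f .
\end{equation}
On each half-plane, $2\sigma$ is Lebesgue measure on the two angles at $0$ and $1$ of the triangle $(0,1,x)$. So $\int\sigma=\pi^2/2$. In a local coordinate $\zeta$ at $0$, $1$ or $\infty$, the density of $\sigma$ is $O(1/|\zeta|)$. It lies in $L^{3/2}$, so $\sigma$ has continuous local potentials on $\mathbb P^1$. Therefore every $\omega_f$ is a closed positive current on $\Mb_{0,N+3}$ with continuous local potentials.

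\subsubsection{The form $\omega$ is continuous and closed}

This is \cite[Th.~2.5]{DE}. We include a proof, since we need it across all the flips. Take four points $u_1,\dots,u_4$ in this order on a circle, and let $f_i$ be the triangle that omits $u_i$. The numbers $\nu_i=(-1)^iA_{f_i}$ satisfy $\sum\nu_i=\sum\nu_iu_i=0$. Also $\sum\nu_i|u_i|^2=0$, because $|u|^2$ agrees on the circle with a real affine function. Interpolating $\xi$ by a cubic polynomial gives $\xi[f_i]=p-p'u_i$, with $p,p'$ independent of $i$. So $\sum\nu_i|\xi[f_i]|^2=0$, and a flip does not change \eqref{eq:D}. Any two triangulations of a convex polygon are related by flips. Thus \eqref{eq:D} does not depend on the choice of $T$.

Consider a sequence of configurations with a common triangulation $T$, converging in $\M_{0,N+3}$. The triangles that become flat contribute $0$ in the limit. The others have empty circumdiscs and tile the limiting convex hull, so they form a Delaunay triangulation. Hence $\omega$ is continuous.

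Outside the finitely many smooth real hypersurfaces on which a cross-ratio is real, $T$ is locally constant and $\omega$ is closed. A continuous form that is closed outside a smooth hypersurface $\{g=0\}$ is closed. Indeed, multiply a test form by $1-\chi(g/\eps)$, where $\chi$ is a bump function equal to $1$ near $0$. The error term tends to $0$, by continuity and because $\int\chi'=0$. We remove the hypersurfaces one at a time.

\subsubsection{Continuous potentials}

Let $\Omega=\sum_f\omega_f$, where the sum is over \emph{all} triples of finite points. On $\M_{0,N+3}$ we have
\[
0\le\omega\le\Omega .
\]
So $\omega$ has finite mass near the boundary. By (A) its extension by zero, still written $\omega$, is closed and positive. The current $\Omega-\omega$ is closed and positive as well.

Take local plurisubharmonic potentials $\varphi$ of $\omega$ and $\psi$ of $\Omega-\omega$. Their sum is a plurisubharmonic potential of $\Omega$, so it is finite and continuous. Both $\varphi$ and $\psi$ are upper semicontinuous, and therefore both are continuous.

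\subsubsection{The cohomology class}

By (C) and (D), it suffices to show that $\omega$ has degree $\pi^2/2$ on the curve given by any partition $I_0,I_1,I_x,I_\infty$ with $3\in I_\infty$. Formula \eqref{eq:sigma} holds in any affine coordinate. Choose distinct nonzero numbers $p_v$, keep $z_3=\infty$, and set
\[
z_v=\eps p_v,\quad 1+\eps p_v,\quad x+\eps p_v,\quad p_v/\eps
\qquad\text{for $v$ in }I_0,\ I_1,\ I_x,\ I_\infty\setminus\{3\}\text{ respectively.}
\]
Here $x\in\C\setminus\{0,1\}$. Every cross-ratio is a power of $\eps$ times a holomorphic unit. So this family extends holomorphically to $\eps=0$, where it parametrizes the required curve $\Gamma$ minus three points. By (B), the restriction of $\omega$ to the $x$-plane at fixed $\eps$ converges weakly to $\omega|_\Gamma$ as $\eps\to0$. The same holds for each $\omega_f$.

Call a triple \emph{transverse} if it has one vertex in each of $I_0,I_1,I_x$. If $f$ is not transverse, then $x_f$ is constant on $\Gamma$. The positive form $\omega_f$ then tends weakly to $0$, and it contributes nothing to the limit. If $f$ is transverse, the density of $\omega_f$ tends locally uniformly to that of $\sigma$.

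We claim that, for $x\notin\mathbb R$ and small $\eps$, exactly one transverse triple belongs to $T$. Fix a point $u$ inside the triangle $(0,1,x)$. For small $\eps$ every transverse triangle contains $u$ in its interior, so at most one belongs to $T$. Conversely, let $f\in T$ contain $u$.
\begin{itemize}
\item The triangle $f$ has no vertex in $I_\infty$. Otherwise its circumdisc would contain $u$ and have radius at least of order $1/\eps$. For small $\eps$, such a disc contains a fixed neighbourhood of one of $0,1,x$, and so is not empty.
\item The triangle $f$ does not have two vertices in the same part. Otherwise it would lie within $O(\eps)$ of a side of $(0,1,x)$, and would miss $u$.
\end{itemize}
This proves the claim. By dominated convergence, $\omega|_\Gamma=\sigma$ away from three points, and these points carry no mass by (B). The degree is $\int\sigma=\pi^2/2$. \qed

\subsection{Proof of theorem \ref{th:main}}\label{sec:main}

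Let $m=N-k$. Let $X$ be the fibre of the forgetful map $\Mb_{0,N+3}\to\Mb_{0,k+3}$ above the given points. It is a compact manifold of dimension $m$. Its intersection with $\M_{0,N+3}$ is the complement of a divisor, and has coordinates $z_v$ with $v>k+3$. In these coordinates $(\omega|_X)^m/m!$ is the integrand of \eqref{eq:minor}. By Th.~\ref{th:class} and (B), the left side of \eqref{eq:minor} equals
\[
\Big(\frac{\pi^2}2\Big)^m\,\frac{\kappa_1^m\cdot[X]}{m!}.
\]

By flatness all the fibres are homologous. We compute with the fibre above a stable curve made of $k+1$ spheres, each with three special points. This fibre is reduced. Its components correspond to the ways of distributing the $m$ remaining labels among the $k+1$ spheres. If sphere $i$ receives $m_i$ labels, the component is $\prod_i\Mb_{0,m_i+3}$. By (D),
\[
\frac{\kappa_1^m\cdot[X]}{m!}
=\sum_{m_0+\dots+m_k=m}\frac{m!}{\prod_i m_i!}\ \prod_{i=0}^k\frac{K_{m_i}}{m_i!}
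=m!\,[t^m]\,y'(t)^{k+1}.
\]
This is \eqref{eq:minor}. Jacobi's identity for complementary minors gives
\[
\det(G_{vw})_{4\le v,w\le k+3}\ \det D=\det(D_{v\bar w})_{v,w>k+3},
\]
and \eqref{eq:ghost} follows by Fubini's theorem.

For the asymptotics, write \eqref{eq:y} as $y=t\,\Phi(y)$ with
\[
\Phi(y)=\frac{\sqrt y}{J_1(2\sqrt y)}=\prod_{i\ge1}\Big(1-\frac{4y}{j_{1,i}^2}\Big)^{-1},
\]
where $j_{1,i}$ are the positive zeros of $J_1$. The Taylor coefficients of $\Phi$ are positive. The derivative $dt/dy=J_0(2\sqrt y)$ first vanishes at $y_c=j_0^2/4$, which is smaller than $j_{1,1}^2/4$. By \cite[Th.~VI.6]{FS}, $y$ has a unique dominant singularity $t_c=j_0J_1(j_0)/2$, of square-root type, and the transfer theorems apply. Since $t''(y_c)=-2J_1(j_0)/j_0$, we get
\[
y'(t)\sim B\,(1-t/t_c)^{-1/2},\qquad B=\frac1{\sqrt2\,J_1(j_0)} .
\]
Hence
\[
[t^m]\,y'^{\,k+1}\sim \frac{B^{k+1}\,t_c^{-m}\,m^{(k-1)/2}}{\Gamma(\frac{k+1}2)} .
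\]
Together with $(N-k)!/N!\sim N^{-k}$ and $Bt_c=j_0/(2\sqrt2)$, this gives \eqref{eq:asym}. \qed

\subsection{Proof of theorem \ref{th:prop}}\label{sec:prop}

We write $\|\cdot\|$ for the norm of $L^2(\C)$. For a complex function $g$, $|\nabla g|^2$ is the sum of the squared moduli of its two real partial derivatives.

\begin{lemma}\label{lem:interp}
Let $\mu$ be smooth with compact support in $\C\setminus Z$, and let
$\xi(z)=-\frac1\pi\int\frac{\mu(u)}{u-z}\,d^2u$. Then
\[
D(\xi)^{1/2}\le2\,\|\nabla\mu\|+\|\mu/\rho\| .
\]
\end{lemma}

\begin{proof}
We have $\bar\partial\xi=\mu$, and $\partial\xi$ is the Beurling transform of $\mu$. This transform is an isometry of $L^2$ and commutes with derivatives \cite{Ahl}. So $\|\nabla\partial\xi\|=\|\nabla\mu\|$.

Let $f=\{a,b,c\}\in T$, and put $e=z_b-z_a$ and $e'=z_c-z_a$. Write $g_e$ and $g_{e'}$ for the averages of a function $g$ on these two sides. Then $(\xi_b-\xi_a)/e=(\partial\xi)_e+(\bar e/e)\,\mu_e$, and likewise for $e'$. Subtracting, we find
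\begin{equation}\label{eq:split}
(e'-e)\,\xi[f]=\big((\partial\xi)_{e'}-(\partial\xi)_e\big)+\frac{\bar e'}{e'}\,(\mu_{e'}-\mu_e)+\Big(\frac{\bar e'}{e'}-\frac{\bar e}e\Big)\mu_e .
\end{equation}
We use three elementary estimates.

First, parametrize $f$ by $z_a+t(e+s(e'-e))$ with $s,t\in[0,1]$. The area element is $2A_f\,t\,ds\,dt$, and the $s$-derivative of $g$ is at most $t\,|e'-e|\,|\nabla g|$ in modulus. So
\[
|g_{e'}-g_e|\le\frac{|e'-e|}{2A_f}\int_f|\nabla g| .
\]

Second, $|\bar e'/e'-\bar e/e|$ is twice the sine of the angle of $f$ at $z_a$. By the law of sines it equals $|e'-e|/R_f$.

Third, apply the divergence theorem to the vector field $(z-z_c)\mu$ on $f$. Only the side $e$ carries flux, and we get $2A_f\,\mu_e=\int_f\big(2\mu+(z-z_c)\cdot\nabla\mu\big)$. Since $|z-z_c|\le2R_f$,
\[
A_f|\mu_e|\le\int_f|\mu|+R_f\int_f|\nabla\mu| .
\]

Inserting these in \eqref{eq:split} gives
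\[
A_f\,|\xi[f]|\le\int_f\Big(\tfrac12|\nabla\partial\xi|+\tfrac32|\nabla\mu|+\frac{|\mu|}{R_f}\Big).
\]
On $f$ we have $\rho\le R_f$. Indeed, if $z\in f$ has barycentric coordinates $b_i$ and $o$ is the circumcentre, then $\sum b_i|z-z_i|^2=R_f^2-|z-o|^2$. By Cauchy--Schwarz, $A_f|\xi[f]|^2$ is therefore at most the integral over $f$ of the square of $\frac12|\nabla\partial\xi|+\frac32|\nabla\mu|+|\mu|/\rho$. We sum over $f$ and use the triangle inequality in $L^2$.
\end{proof}

Let $q=\sum\lambda_vq_v$. Subtract from $\xi$ the affine function that agrees with it at $0$ and $1$. By \eqref{eq:q}, the result $\xi^0$ has values $\xi^0_v=-\frac1\pi\int\mu q_v$. The Cauchy--Schwarz inequality for the form $D$ reads
\begin{equation}\label{eq:CS}
\Big|\sum_v\lambda_v\xi^0_v\Big|^2\le(\lambda^\dagger G\lambda)\,D(\xi^0),
\end{equation}
and $D(\xi^0)=D(\xi)$. So the lemma gives
\begin{equation}\label{eq:test}
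\Big|\int\mu q\,\Big|\le\pi\,(\lambda^\dagger G\lambda)^{1/2}\big(2\|\nabla\mu\|+\|\mu/\rho\|\big).
\end{equation}
By mollification, this holds for all Lipschitz $\mu$ with compact support in $\C\setminus Z$.

Put $I=\int|q|^2\rho^2$. It is finite, because $q$ has simple poles in $Z$ and is $O(|u|^{-3})$ at infinity. Choose a smooth compactly supported $\chi:(0,\infty)\to[0,1]$, equal to $1$ on $[\eps,1/\eps]$, with $t|\chi'(t)|\le\eps$. Let $\eta=\rho^2\chi(\rho)$. Since $\rho$ is $1$-Lipschitz, $|\nabla\eta|\le(2+\eps)\rho$. The function $q$ is holomorphic on the support of $\eta$, so the Laplacian of $|q|^2$ is $4|q'|^2$ there. Integration by parts gives
\[
4\int\eta^2|q'|^2=-\int\nabla(\eta^2)\cdot\nabla|q|^2\le4\int\eta\,|q'|\,|q|\,|\nabla\eta| ,
\]
and hence $\|\eta q'\|\le\|q\nabla\eta\|\le(2+\eps)\sqrt I$. For $\mu=\eta\,\bar q$ we obtain
\[
\|\nabla\mu\|\le\|q\nabla\eta\|+\sqrt2\,\|\eta q'\|\le(1+\sqrt2)(2+\eps)\sqrt I,
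\qquad \|\mu/\rho\|\le\sqrt I .
\]
Moreover $\int\mu q\to I$ as $\eps\to0$. So \eqref{eq:test} yields $I\le\pi(5+4\sqrt2)(\lambda^\dagger G\lambda)^{1/2}\sqrt I$. Since $5+4\sqrt2<11$, the theorem follows. \qed

\subsection{Proof of theorem \ref{th:mean}}\label{sec:mean}

Write $x=z_4$. Name the points $0,1,x$ as $a,b,c$, in such a way that $|a-b|=\ell$ and $|a-c|=\Lambda$. Define
\[
W(x)=\frac{\Lambda^2}{|x|^2|x-1|^2},\qquad Y=W(z_4)\,G_{44}.
\]
In a local coordinate $\zeta$ at $0$, $1$ or $\infty$, the measure $W\,d^2x$ is comparable to $d^2\zeta/|\zeta|^2$, and $\tau=\log(1/|\zeta|)+O(1)$. So each set $\{n\le\tau<n+1\}$ has mass at most $C$. By Th.~\ref{th:main} with $k=1$, for every measurable $\theta\ge0$,
\begin{equation}\label{eq:EY}
\E[Y\theta(\tau)]\le C\,N^{-1/2}\sum_{n\ge0}\ \sup_{[n,n+1)}\theta .
\end{equation}
By Th.~\ref{th:prop},
\begin{equation}\label{eq:Ylow}
\int\frac{\Lambda^2\,\rho(u)^2\,d^2u}{|u-a|^2|u-b|^2|u-c|^2}\le C\,Y .
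\end{equation}

For $s>0$, let $\cH_s$ and $r_s$ be the values of $\cH$ and $r$ after the map $u\mapsto(u-a)/s$.

\begin{lemma}\label{lem:Y}
We have $\ \cH\le CY\ $ and $\ \displaystyle\int_{\ell/\e}^{\Lambda}\cH_s\,\frac{ds}s\le CY$.
\end{lemma}

\begin{proof}
We first check that $\delta(u)\le4\rho(u)/\av u^2$. If $\rho(u)\le\av u/2$, the nearest point $z$ of $Z$ has $\av z\ge\av u/2$, which gives the bound. Otherwise we use the point $\infty$, whose chordal distance to $u$ is $2/\av u$. Since $dS=4\av u^{-4}d^2u$,
\begin{equation}\label{eq:Hflat}
\cH\le64\int\rho(u)^2\av u^{-8}\,d^2u .
\end{equation}
Now $|u|\,|u-1|\,|u-x|\le\sqrt2\,\av u^3\av x\le2\av u^3\Lambda$. So the first claim follows from \eqref{eq:Ylow}.

Put $p=|u-a|$. Applying \eqref{eq:Hflat} to the dilated configuration gives
\[
\cH_s\le64\int\rho(u)^2\,\frac{s^4}{(s^2+p^2)^4}\,d^2u .
\]
The integral $\int_{\ell/\e}^\Lambda s^3(s^2+p^2)^{-4}ds$ is at most $C(p+\ell)^{-4}$ for all $p$, and at most $\Lambda^4p^{-8}$ for $p\ge\Lambda$. It is therefore bounded by
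\[
\frac{C\Lambda^2}{(p+\ell)^4(p+\Lambda)^2}\le\frac{C\Lambda^2}{|u-a|^2|u-b|^2|u-c|^2}.
\]
We conclude with \eqref{eq:Ylow}.
\end{proof}

The first bound of the theorem follows from $\cH\le CY$ and \eqref{eq:EY}. The lemma also gives $(1+\tau)\cH_*\le CY$, so that
\begin{equation}\label{eq:Hstar}
\E[\cH_*\mathbf 1_{\tau<N^2}]\le C\,N^{-1/2}\sum_{n<N^2}\frac1{1+n}\le C\,N^{-1/2}\log N .
\end{equation}

It remains to treat the event $\tau\ge N^2$. Only $N+1$ points of $Z$ differ from $a$. So on this event there is an annulus $R_1<|u-a|<R_2$ with no point of $Z$, such that
\[
\ell\le R_1,\qquad R_2\le\Lambda,\qquad R_2/R_1\ge\e^{\tau/N}\ge2 .
\]
Let $\xi(u)=u-a$ at the points inside the annulus, and $\xi=0$ at the points outside. Then $\xi[f]=0$ unless $f$ has vertices on both sides.
\begin{itemize}
\item Suppose $f$ has two inner vertices, and an outer one at distance $p\ge R_2$ from $a$. Then $|\xi[f]|\le4/p$ and $A_f\le\frac32R_1p$. So $A_f|\xi[f]|^2\le24R_1/R_2$.
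\item Suppose $f$ has one inner vertex, with adjacent sides $l,l'\ge R_2/2$. Then $|\xi[f]|\le R_1/(ll')$ and $A_f\le ll'/2$. So $A_f|\xi[f]|^2\le2(R_1/R_2)^2$.
\end{itemize}
There are fewer than $2N$ triangles, hence $D(\xi)\le48N\e^{-\tau/N}$.

On the triple $f_0=\{a,b,c\}$ we have $|\xi[f_0]|=1/|c-b|\ge1/\Lambda$. The normalized function $\xi^0$ satisfies $\xi^0_4=x(x-1)\,\xi[f_0]$, so $W|\xi_4^0|^2\ge1$. By \eqref{eq:CS}, $1\le Y\,D(\xi)\le48\,NY\e^{-\tau/N}$. Then \eqref{eq:EY} gives
\[
\Prob(\tau\ge N^2)\le C\,N^{1/2}\sum_{n\ge N^2}\e^{-n/N}\le C\,N^{3/2}\e^{-N}.
\]
Since $\cH_*\le16\pi$, this and \eqref{eq:Hstar} prove the second bound. \qed

\subsection{Proof of theorem \ref{th:mesh}}\label{sec:mesh}

\subsubsection{Mesh and inradius}

In the Klein model, $P$ is the Euclidean convex hull of the points on the unit sphere. Write $r=2\sin(\beta/2)$, so that $\beta$ is the angular radius of the largest empty cap. Let $d_0$ be the hyperbolic distance from the centre to the complement of $P$. If $\beta\ge\pi/2$, then $d_0=0$. Otherwise the nearest support plane is at Euclidean distance $\cos\beta$, so that $\tanh d_0=\cos\beta$. In that case
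\begin{equation}\label{eq:depth}
\cosh d_0=\frac1{\sin\beta}\ge\frac1r,\qquad \sinh d_0=\cot\beta,\qquad \e^{d_0}=\frac{\sqrt{4-r^2}}r .
\end{equation}
The inequality $\cosh d_0\ge1/r$ also holds when $\beta\ge\pi/2$. A M\"obius map can move any point of $\mathbb H_3$ to the centre. Hence $|\mathcal R-\log(1/r_*)|\le\log2$, and \eqref{eq:mesh3} follows from \eqref{eq:mesh2}.

The upper bound in \eqref{eq:mesh2} follows from \eqref{eq:rH}, Th.~\ref{th:mean} and Markov's inequality.

For the lower bound, note that a curve on $S$ joining two distinct cusps must meet $S^\circ$, because the cusp neighbourhoods are open and disjoint. In particular every face of $P$ meets $S^\circ$. Consider any M\"obius image of the configuration with $r\le1/2$. Then $\pi-4\beta\ge1$ and $\cot\beta\ge1/(2r)$. Seen from the centre, each face lies in an empty cap, of angular radius at most $\beta$. Take two faces hit by opposite rays from the centre, and a point of $S^\circ$ in each. These two points are seen under an angle at least $\pi-4\beta$. A path on $S$ between them stays at distance at least $d_0$ from the centre, so its length is at least $\sinh d_0\ge1/(2r)$. Therefore
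\[
r_*\ge\min\Big(\frac12,\frac1{2\Delta}\Big),
\]
and (E) gives the lower bound in \eqref{eq:mesh2}.

\subsubsection{The normalization $(0,1,\infty)$}

We keep the notation of Sec.~\ref{sec:mean} and work in the upper half-space. For a point $p=(u,h)$ put $|p|=\sqrt{|u-a|^2+h^2}$.

The geodesic from $a$ to its nearest neighbour in $Z$ lies on $S$, because the disc with these two points as diameter is empty. On it $|p|\le\ell$. The vertical geodesic above a point of $Z$ farthest from $a$ also lies on $S$, and on it $|p|\ge\Lambda$. Both geodesics meet $S^\circ$. So $S$ contains a path of length at most $\Delta$ from $\{|p|\le\ell\}$ to $\{|p|\ge\Lambda\}$.

Let $p\in S$ with $|p|=s$. The hyperbolic cosine of its distance to the point $(a,s)$ equals $s/h$. The point $(a,s)$ is the centre for the coordinate $(u-a)/s$, so \eqref{eq:depth} gives $s/h\ge1/r_s$. Along the path, the hyperbolic length element is therefore at least $|ds|/h\ge|ds|/(s\,r_s)$. Hence
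\[
\int_\ell^\Lambda\frac1{r_s}\,\frac{ds}s\le\Delta .
\]
On the other hand, \eqref{eq:rH} and Lemma~\ref{lem:Y} give $\int_\ell^\Lambda r_s^4\,ds/s\le CY$. By H\"older's inequality,
\[
\tau^5=\Big(\int_\ell^\Lambda\frac{ds}s\Big)^5\le\Big(\int_\ell^\Lambda r_s^4\,\frac{ds}s\Big)\Big(\int_\ell^\Lambda\frac1{r_s}\,\frac{ds}s\Big)^4\le C\,Y\Delta^4 .
\]
For $M>0$ and $L\ge1$, \eqref{eq:EY} then gives
\[
\Prob\big(\tau\ge L,\ \Delta\le MN^{1/4}\big)\le C\,M^4N\ \E\big[Y\tau^{-5}\mathbf 1_{\tau\ge L}\big]\le C\,M^4N^{1/2}L^{-4}.
\]
We choose $M$ large using (E), and then take $L$ to be a large multiple of $N^{1/8}$. This proves the bound on $\tau$ in \eqref{eq:mesh1}.

With this value of $L$, Th.~\ref{th:mean} and Markov's inequality show that $N^{3/8}\cH$ is tight. By \eqref{eq:rH}, so is $N^{3/32}r$. This proves \eqref{eq:mesh1}. \qed

\section{Conclusion}

The K\"ahler structure found by David and Eynard determines more than the measure. Every principal minor of the operator $D$ obeys an exact sum rule, and the resulting ghost correlators have the KPZ exponent of pure gravity. Because empty discs make the propagator large, the sum rules also force the circles of the pattern to shrink at a polynomial rate.

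Three questions remain open here. The exponent $1/2$ is exact for the propagator, but for $\cH$ we have proved only upper bounds, and we do not expect the exponents in Th.~\ref{th:mesh} to be optimal. We have not shown that $\tau$ is tight. If it is, Th.~\ref{th:mean} gives at once that $N^{1/2}\cH$ and $N^{1/8}r$ are tight in the normalization $(0,1,\infty)$. Finally, the empirical measure of the points is expected to converge to the Liouville measure with $\gamma=\sqrt{8/3}$. The sum rules provide an infinite family of exact identities against which such a limit can be tested.

\end{document}
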